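\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Fps}{{\mathbb F}_{p^2}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dbar}{\overline{\delta}}

\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thetheorem} }{}

\numberwithin{equation}{section}

\title{Refined ramification breaks and the ramification
polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $L/K$ be a totally ramified $(\Z/p\Z)^2$-extension of
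local fields whose only ramification break is $b$.  Keating
proved that the refined break $b_*$ and the index of
inseparability $i_1$ satisfy $b_*=i_1-p^2b+pb+b$ whenever
$i_1\ne p^2b-pb$, assuming that $p>2$ and that $K$ is a
finite extension of $\Q_p(\zeta_p)$.  We give a short
elementary proof, which compares the valuations of the terms
in a single linear relation.  It applies to every prime $p$
and every local field with perfect residue field.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue
field is perfect of characteristic $p$, and let $L/K$ be a
totally ramified Galois extension with group
$G\cong(\Z/p\Z)^2$.  The ramification filtration of $G$ has
either two breaks or one.  We consider the second case, in
which there is an integer $b\ge1$ such that
$v_L(\sigma(\pi)-\pi)=b+1$ for every uniformizer $\pi$ of $L$
and every $\sigma\ne1$ in $G$.

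Two invariants have been proposed as substitutes for the
second break.  One is the index of inseparability $i_1$ of
Fried \cite{fried} and Heiermann \cite{heier}, which is read
off from the expansion of a uniformizer of $K$ in powers of
$\pi$.  The other is the refined break $b_*$ of Byott and
Elder \cite{new,necessity}, which measures how far a certain
element of $\OO_K[G]$ raises valuations.  The refined break
was computed by Kummer theory in \cite{necessity}, and by
Artin-Schreier theory in characteristic $p$ by Elder and
Keating \cite{charp}.

Keating \cite[Th.\,4.6]{refined} discovered that these
invariants are related by
\begin{equation} \label{formula}
b_*=i_1-p^2b+pb+b
\end{equation}
whenever $i_1\ne p^2b-pb$.  He assumed that $p>2$ and that
$K$ is a finite extension of $\Q_p$ containing a primitive
$p$th root of unity.  His proof describes $i_1$ through the
norm group, building on \cite{elem}, and describes $b_*$
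through the Kummer group, using the computation in
\cite{necessity}.  The two descriptions are then matched by
means of local class field theory and Vostokov's explicit
reciprocity law.

In this paper we prove (\ref{formula}) directly from the
definitions, without these tools and without the restrictions
on $p$ and $K$.  Let $\sum c_nX^n$ be the ramification
polynomial of $\pi$.  Evaluating it at $p$ of its roots and
taking a weighted sum gives a relation $\sum c_nm_n=0$, where
the $m_n$ are weighted power sums of those roots.  The sums
$m_n$ determine $b_*$, and the coefficients $c_n$ determine
$i_1$.  Only the terms with $n=1,p,p^2$ turn out to matter,
and (\ref{formula}), written as
\[
(p^2b-b)+b_*=i_1+pb,
\]
expresses the balance between $c_1m_1$ and $c_pm_p$.

The ramification polynomial goes back to Krasner
\cite{krasner}, and formula (\ref{vcn}) for the valuations of
its coefficients is standard (see \cite[\S3]{PS}).  The
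description of $i_1$ in Proposition~\ref{i1} is also known
\cite[(3.5)]{elem}.  We include the short proofs of both.
Lemma~\ref{mult} is a form of the principle, used in
\cite{new,necessity,refined}, that truncated exponentiation
behaves like exponentiation in degrees less than $p$.
\\[\medskipamount]
{\bf \large Notation}
\\[\smallskipamount]
$v=v_L=$ valuation of $L$, with $v(L^{\times})=\Z$ and
$v(K^{\times})=p^2\Z$. \\
$v(p)=\infty$ if $K$ has characteristic $p$. \\
$\OO_K,\OO_L=$ valuation rings of $K$ and $L$. \\
$\M=$ maximal ideal of $\OO_L$. \\
$\overline{\alpha}=$ class of $\alpha\in\OO_L$ modulo $\M$. \\
$\T=$ set of Teichm\"uller representatives in $\OO_K$,
including $0$. \\
$\pi=$ a fixed uniformizer of $L$. \\
$\sigma_1,\sigma_2=$ fixed generators of $G=\Gal(L/K)$. \\
$x(\sigma)=\sigma(\pi)/\pi-1$, which has valuation $b$ for
$\sigma\ne1$. \\
$\delta=$ the element of $\T$ congruent to
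$x(\sigma_1)/x(\sigma_2)$ modulo $\M$. \\
$d=p^2b-b$.

\section{Truncated exponentiation and Lagrange interpolation}

In this section we write the operator of Byott and Elder as
a weighted sum of automorphisms, and we estimate the
corresponding power sums.

We begin with two standard facts.  Each $\alpha\in L$ can be
written as $\sum_{0\le j<p^2}\alpha_j\pi^j$ with
$\alpha_j\in K$, and then
$v(\alpha)=\min_jv(\alpha_j\pi^j)$.  Hence every $K$-linear
map $D:L\to L$ satisfies
\begin{equation} \label{shift}
\min_{0\ne\alpha\in\OO_L}\bigl(v(D\alpha)-v(\alpha)\bigr)
=\min_{j\ge0}\,v\bigl(D(\pi^j)/\pi^j\bigr).
\end{equation}
In particular, for $\sigma\in G$ the map $\sigma-1$ raises
valuations by at least $b$, since
$(1+x(\sigma))^j-1\in\M^b$.  The identity
$1+x(\sigma\tau)=(1+x(\sigma))(1+\sigma(x(\tau)))$ therefore
gives $x(\sigma\tau)\equiv x(\sigma)+x(\tau)\pmod{\M^{b+1}}$.
Put $y=x(\sigma_2)$ and $x_k=x(\sigma_1\sigma_2^k)$ for
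$0\le k<p$.  Then
\begin{equation} \label{lead}
x_k/y\equiv\delta+k\pmod{\M}.
\end{equation}
Each $x_k/y$ is a unit, so $\dbar\notin\Fp$.

The truncated power of $\sigma_2$ introduced in \cite{new} is
the polynomial
\[
\sigma_2^{[T]}=\sum_{r=0}^{p-1}\binom{T}{r}(\sigma_2-1)^r
\in\OO_K[G][T].
\]
It has degree less than $p$, and its value at $T=k$ is
$\sigma_2^k$ for $0\le k<p$.  The operator of Byott and Elder
is $\Theta=\sigma_1\sigma_2^{[-\delta]}\in\OO_K[G]$.

For $0\le k<p$ define
\[
\ell_k=\prod_{0\le j<p,\;j\ne k}\frac{-\delta-j}{k-j}\in\OO_K.
\]
Lagrange's interpolation formula says that
\begin{equation} \label{lagrange}
f(-\delta)=\sum_{k=0}^{p-1}\ell_kf(k)
\qquad\text{if }\deg f<p.
\end{equation}
Since this holds for $f=1,T,\dots,T^{p-1}$, it holds for
polynomials with coefficients in any commutative
$\OO_K$-algebra.  In particular,
\begin{equation} \label{Theta}
\Theta=\sum_{k=0}^{p-1}\ell_k\,\sigma_1\sigma_2^k.
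\end{equation}
For $n\ge1$ we set
\[
m_n=\sum_{k=0}^{p-1}\ell_kx_k^n.
\]
Clearly $v(m_n)\ge nb$.

\begin{lemma} \label{mult}
For all $n\ge1$ we have $m_n\equiv m_1^n\pmod{\M^{pb}}$.
\end{lemma}

\proof The polynomial
\[
F(T)=-1+\sum_{r=0}^{p-1}\binom{T}{r}
\frac{\sigma_1(\sigma_2-1)^r(\pi)}{\pi}
\]
satisfies $F(k)=x_k$ for $0\le k<p$, so $F(-\delta)=m_1$ by
(\ref{lagrange}).  The factor multiplying $\binom{T}{r}$ lies
in $\M^{rb}$.  Hence $F$ lies in the ring $\OO_L[\pi^bT]$,
and so does $F^n$.  The reduction of $F^n$ modulo $\M^{pb}$
therefore has degree less than $p$.  Applying
(\ref{lagrange}) to this reduction gives the result. \qed

\begin{lemma} \label{frob}
We have $v(m_1)>b$ and $v(m_p)=pb$.  Furthermore:
\begin{enumerate}
\item[(a)] If $\dbar\notin\Fps$ then $v(m_{p^2})=p^2b$.
\item[(b)] If $\dbar\in\Fps$ then
$v(m_{p^2})\ge\min\{p^2v(m_1),\,v(p)+p^2b\}$.
\end{enumerate}
\end{lemma}

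\proof For $q\in\{1,p,p^2\}$, equations (\ref{lead}) and
(\ref{lagrange}) give
\[
m_q/y^q\equiv\sum_{k=0}^{p-1}\ell_k(\delta^q+k)
=\delta^q-\delta\pmod{\M}.
\]
Since $v(y)=b$ and $\dbar\notin\Fp$, this proves everything
except (b).  If $\dbar\in\Fps$ then $\delta^{p^2}=\delta$,
because $\delta\in\T$.  Raising to the power $p^2$ is a ring
endomorphism of $\OO_L/p\OO_L$.  It fixes the class of
$\delta$, and hence the class of each $\ell_k$.  Thus
$(m_1/y)^{p^2}\equiv m_{p^2}/y^{p^2}\pmod{p\OO_L}$, which
gives (b). \qed

\section{The invariants $b_*$ and $i_1$}

In this section we recall the two invariants, in the form
used in \cite[\S3]{refined}, and give a formula for each.
The refined ramification break of $L/K$ is
\[
b_*=\min_{0\ne\alpha\in\OO_L}
\bigl(v(\Theta(\alpha)-\alpha)-v(\alpha)\bigr).
\]
(Byott and Elder evaluate this difference at a single
$\alpha$ of valuation $b$.  By \cite[Lemma~3]{necessity} such
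an element attains the minimum.)

\begin{prop} \label{bstar}
We have $b_*=\min\{v(m_1),\,pb\}$.  In particular,
$b<b_*\le pb$.
\end{prop}

\proof Since $\sum\ell_k=1$, equation (\ref{Theta}) gives
\[
\frac{(\Theta-1)(\pi^j)}{\pi^j}
=\sum_{k=0}^{p-1}\ell_k\bigl((1+x_k)^j-1\bigr)
=\sum_{n=1}^{j}\binom{j}{n}m_n.
\]
These equations are triangular, with integer coefficients and
ones on the diagonal.  So their left sides generate the same
ideal of $\OO_L$ as $m_1,m_2,\dots$.  By Lemmas \ref{mult}
and \ref{frob} this ideal is $m_1\OO_L+\M^{pb}$.  The formula
now follows from (\ref{shift}), and $b_*>b$ because
$v(m_1)>b$. \qed \medskip

Let $g(X)=\sum_{j=0}^{p^2}a_jX^j$ be the minimum polynomial
of $\pi$ over $K$.  It is an Eisenstein polynomial, so
$\pi_K=-a_0$ is a uniformizer of $K$; for odd $p$ it equals
$\N_{L/K}(\pi)$.  Expand
\[
\pi_K/\pi^{p^2}=\sum_{h\ge0}t_h\pi^h\qquad(t_h\in\T).
\]
Let $i_1^*$ be the least $h$ such that $t_h\ne0$ and
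$p^2\nmid h$, or $\infty$ if there is none.  The index of
inseparability is
\[
i_1=\min\{i_1^*,\,v(p)\}.
\]
The numbers $b_*$ and $i_1$ depend only on $L/K$ (see
\cite[Th.\,4]{necessity} and \cite[Th.\,7.1]{heier}), but our
argument does not use this.

For $1\le j\le p^2$ put $u_j=a_j\pi^{j-p^2}$.  Then
$u_{p^2}=1$, and $v(u_j)>0$ for $j<p^2$.  If $u_j\ne0$ then
$v(u_j)\equiv j\pmod{p^2}$.  Hence the valuation of any
$K$-linear combination of the $u_j$ is the minimum of the
valuations of its terms.

\begin{prop} \label{i1}
We have $i_1=\min\{v(u_1),\dots,v(u_{p^2-1}),\,v(p)\}$.
\end{prop}

\proof Put $w=\min_{1\le j<p^2}v(u_j)$.  The equation
$g(\pi)=0$ says that
\[
\pi_K/\pi^{p^2}-1=u_1+\dots+u_{p^2-1},
\]
and the right side has valuation $w>0$.  So $t_0=1$, and
$t_h=0$ for $0<h<w$.  If $w$ is finite then $t_w\ne0$ and
$p^2\nmid w$.  In all cases we get $i_1^*=w$. \qed

\section{The ramification polynomial}

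In this section we compare $b_*$ with $i_1$ using the
ramification polynomial
\[
R(X)=\pi^{-p^2}g(\pi+\pi X)=\prod_{\sigma\in G}(X-x(\sigma))
=\sum_{n=1}^{p^2}c_nX^n.
\]
The product shows that $c_{p^2}=1$ and
$v(c_1)=(p^2-1)b=d$.  Expanding $g(\pi+\pi X)$ gives
$c_n=\sum_j\binom{j}{n}u_j$, and hence
\begin{equation} \label{vcn}
v(c_n)=\min_{1\le j\le p^2}v\left(\binom{j}{n}u_j\right).
\end{equation}

\begin{lemma} \label{coeff}
The coefficients of $R(X)$ have the following properties.
\begin{enumerate}
\item[(a)] $v(c_n)\ge d$ for $1\le n<p$.
\item[(b)] $v(c_n)\ge i_1$ for $1\le n<p^2$.  In particular,
$i_1\le d$.
\item[(c)] If $i_1<d$ then $v(c_p)=i_1$.
\end{enumerate}
\end{lemma}

\proof The case $n=1$ of (\ref{vcn}) shows that
$v(ju_j)\ge d$ for all $j$.  Since
$\binom{j}{n}=\frac{j}{n}\binom{j-1}{n-1}$, this gives (a).
Part (b) follows from (\ref{vcn}) and Proposition~\ref{i1},
because $p\mid\binom{p^2}{n}$ for $1\le n<p^2$.

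For (c) it is enough, by (b) and (\ref{vcn}), to find $j$
such that $v(\binom{j}{p}u_j)=i_1$.  When $p\mid j$ we have
$\binom{j-1}{p-1}\equiv\pm1\pmod p$, so $\binom{j}{p}$ is the
integer $j/p$ times a unit.  If $i_1=v(p)$ we can therefore
take $j=p^2$.  Otherwise $i_1=v(u_j)$ for some $j<p^2$.  Then
$v(u_j)<d\le v(ju_j)$, so $p\mid j$ and $\binom{j}{p}$ is a
unit. \qed

\begin{prop} \label{balance}
Put $A=d+b_*$ and $B=i_1+pb$.  Then
$v(m_{p^2})\ge\min\{A,B\}$, with equality if $A\ne B$.
\end{prop}

\proof Each $x_k$ is a root of $R$, so
$\sum_k\ell_kR(x_k)=0$.  That is,
\begin{equation} \label{relation}
-m_{p^2}=\sum_{n=1}^{p^2-1}c_nm_n.
\end{equation}
Put $C=d+pb$.  Then $A\le C$ by Proposition~\ref{bstar}, and
$B\le C$ by Lemma~\ref{coeff}(b).  We estimate the terms on
the right side of (\ref{relation}).
\begin{itemize}
\item We have $v(c_1m_1)\ge A$, with equality if $A<C$.  This
follows from $v(c_1)=d$ and Proposition~\ref{bstar}.
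\item We have $v(c_pm_p)\ge B$, with equality if $B<C$.  This
follows from $v(m_p)=pb$ and Lemma~\ref{coeff}(b),(c).
\item For $1<n<p$ we have $v(m_n)\ge\min\{2b_*,pb\}$ by
Lemma~\ref{mult}.  Hence $v(c_nm_n)\ge\min\{A+1,\,C\}$ by
Lemma~\ref{coeff}(a).
\item For $p<n<p^2$ we have $v(c_nm_n)\ge i_1+nb>B$ by
Lemma~\ref{coeff}(b).
\end{itemize}
Thus every term has valuation at least $\min\{A,B\}$.  If
$A\ne B$ then $\min\{A,B\}<C$, so exactly one term has
valuation $\min\{A,B\}$: it is $c_1m_1$ if $A<B$, and
$c_pm_p$ if $B<A$. \qed \medskip

The theorem follows by comparing this proposition with
Lemma~\ref{frob}.

\begin{theorem} \label{main}
Let $K$ be a complete discretely valued field with perfect
residue field of characteristic $p$, and let $L/K$ be a
totally ramified $(\Z/p\Z)^2$-extension whose only
ramification break is $b$.
\begin{enumerate}
\item[(a)] If $\dbar\notin\Fps$ then $i_1=p^2b-pb$.
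\item[(b)] If $\dbar\in\Fps$ then $b_*=i_1-p^2b+pb+b$.
\end{enumerate}
In particular, $b_*=i_1-p^2b+pb+b$ whenever $i_1\ne p^2b-pb$.
\end{theorem}

\proof Since $b<b_*$, the number $A=(p^2-1)b+b_*$ satisfies
\[
p^2b<A<p^2b_*\le p^2v(m_1).
\]

(a) By Lemma~\ref{frob}(a) we have $v(m_{p^2})=p^2b<A$.  So
Proposition~\ref{balance} gives first $B<A$, and then
$B=p^2b$.  Hence $i_1=p^2b-pb$.

(b) We have $p^2v(m_1)>A$, and $v(p)+p^2b>B$ because
$i_1\le v(p)$.  So $v(m_{p^2})>\min\{A,B\}$ by
Lemma~\ref{frob}(b).  Proposition~\ref{balance} now forces
$A=B$, which is the stated formula. \qed \medskip

\begin{remark}
In case (b) the inequality $b_*>b$ gives $i_1>p^2b-pb$.
Hence $i_1\ne p^2b-pb$ if and only if $\dbar\in\Fps$.  This
is the counterpart of the criterion in
\cite[Lemma~4.3]{refined}, which is stated in terms of Kummer
generators.
\end{remark}

\end{document}
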